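\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Topological overlap of horocyclic products via Brouwer's theorem and the local lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TO}{\textup{TO}}
\newcommand{\sTO}{{}_s\textup{TO}}
\newcommand{\Cov}{\textup{Cov}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Hume's theorem that the $q$-dimensional topological overlap profile of a horocyclic product of more than $q$ trees grows at least as fast as $r/\ln(1+r)^q$. The only inputs are Brouwer's fixed point theorem and the Lov\'asz local lemma. Bounded degree topological expanders, coarse constructions and cohomology are not needed. We deduce directly Hume's obstructions to regular maps from horocyclic products into symmetric spaces and products of hyperbolic spaces. We also give a short calculation of the overlap profiles of Euclidean spaces, without assuming a waist inequality.
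\end{abstract}

\section{Introduction}

However an expander graph is mapped continuously to the line, some fibre meets a definite proportion of its edges. Gromov \cite{Gro10} took the corresponding property of maps to $\R^q$ as a definition of expansion for simplicial complexes. Hume \cite{Hume} turned this into a family of coarse invariants, which extend the separation profile of Benjamini--Schramm--Tim\'ar \cite{BST} to higher dimensions.

The \textbf{topological overlap profile} $\sTO^q_X(r)$ of a bounded degree simplicial complex $X$ is the least $k$ with the following property: each subcomplex with at most $r$ vertices has a continuous map to $\R^q$ none of whose fibres meets more than $k$ of its closed simplices. As usual, $f\lesssim g$ means that $f(r)\leq Cg(Cr)+C$ for some $C$ and all $r$, and $f\simeq g$ means that $f\lesssim g\lesssim f$.

\subsection{Horocyclic products of trees}

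Our main purpose is to give a simple proof of the central result of \cite{Hume}.

\begin{theorem}[{\cite[Theorem 1.18]{Hume}}]\label{thm:main}
Let $H^{d+1}$ be the horocyclic product of $d+1$ copies of the $3$-regular tree. If $1\leq q\leq d$, then
\[
 \sTO^q_{H^{d+1}}(r)\gtrsim r/\ln(1+r)^q.
\]
\end{theorem}

Here $H^{d+1}$ is the whole zero set of the sum of the height functions, triangulated without extra vertices. It is described in \cite{Hume} as a flag complex, and for $q\leq2$ our proof applies equally to that complex. For $q\geq3$ the description has to be corrected: the flag complex omits some cells, and its profile is bounded (Remark \ref{rem:flag}).

The proof in \cite{Hume} starts from the bounded degree topological expanders of Evra--Kaufman \cite{EK}, which rest on Ramanujan complexes, cosystolic expansion and Gromov's overlap criterion. It then maps these expanders efficiently into $H^{q+1}$. We use neither step. Instead we note that a subcomplex with about $2^LL^q$ vertices contains a large random simplex which passes through each vertex with probability $2^{-L}$. If all fibres of a map $f$ to $\R^q$ were much smaller than $2^L$, the local lemma would let us glue such simplices into a map $s$ from a cube for which $f\circ s$ has no fixed point.

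A separate short argument shows that the exponent $q$ is sharp (Proposition \ref{prop:sharp}). The upper bound in \cite{Hume} is $r/\ln(1+r)$.

\subsection{Euclidean spaces}

For a subset $Z$ of a metric space $X$, let $\Cov(Z)$ be the least number of closed unit balls covering $Z$. The metric profile $\TO^q_X(r)$ is the least $k$ such that each $Z\subseteq X$ with $\Cov(Z)\leq r$ has a continuous map to $\R^q$ whose fibres all satisfy $\Cov\leq k$. We also shorten the other long proof in \cite{Hume}.

\begin{theorem}[{\cite[Theorem 1.7]{Hume}}]\label{thm:euc}
If $1\leq q<n$, then $\TO^q_{\R^n}(r)\simeq r^{1-q/n}$. If $q\geq n$, then $\TO^q_{\R^n}(r)\simeq1$.
\end{theorem}

\subsection{Regular maps}

A map from the vertex set of a connected bounded degree graph to a metric space is \textbf{regular} if it is Lipschitz and, for each $\rho$, the preimages of balls of radius $\rho$ have uniformly bounded cardinality. Coarse embeddings are regular. The \textbf{corank} of a symmetric space is its dimension minus its rank. The principal application in \cite{Hume} is as follows.

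\begin{theorem}[{\cite[Theorem 1.19 and abstract]{Hume}}]\label{thm:reg}
Let $d\geq1$ and let $D$ be a doubling metric space. The vertex set of $H^{d+1}$ admits no regular map to
\begin{enumerate}
\item[(i)] $X\times D$, where $X$ is a point or a symmetric space of non-compact type with corank at most $d$;
\item[(ii)] $Y\times(\HH^2)^{d-1}\times D$, where $Y$ is a hyperbolic geodesic space of bounded geometry, such as a bounded degree hyperbolic graph.
\end{enumerate}
\end{theorem}

Any Riemannian symmetric space is the product of its factor of non-compact type and a complete manifold of non-negative curvature \cite[\S8.3]{Wolf}. The latter is doubling by the Bishop--Gromov inequality. So (i) covers all symmetric spaces whose non-compact factor has corank at most $d$. This is the range announced in the abstract of \cite{Hume}; the theorem there is stated for corank less than $d$.

\subsection{Earlier work}

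Lemma \ref{lem:overlap}, which contains all the topology in this paper, is Gromov's overlap theorem for complete multipartite complexes \cite{Gro10} with a worse constant. We prove it from scratch. Gromov's proof was simplified by Karasev \cite{Kar} in the affine case and by Dotterrer--Kaufman--Wagner \cite{DKW} in general. Like these authors we begin with a fine triangulation of the target, but we need no general position, intersection numbers or induction over skeleta. A different recent approach counts Tverberg partitions \cite{Tv}. We are not aware of an earlier proof combining Brouwer's theorem with the local lemma. In nearby problems, Huo--Ouyang--Shi--Tsukamoto \cite{HOST} derive waist inequalities from an avoidance principle, and Nenadov--Schillewaert \cite{NS} use the local lemma to build thick embeddings.

The subcomplexes $Z_L$ used below, and their description by binary words, come from \cite[\S6.2]{Hume}. The large simplices in them are faces of the octahedra of Bartholdi--Neuhauser--Woess \cite[\S4]{BNW}. For $q=1$, our count is essentially the path counting used for Diestel--Leader graphs in \cite{HMT}. Random affine simplices are used by Gromov--Guth \cite{GG}. The idea of pushing fibres towards a randomly translated grid is due to Guth \cite{Guth}, and is also the basis of the Euclidean upper bound in \cite{Hume}. For Theorem \ref{thm:reg} we follow \cite{Hume} in using the Iwasawa decomposition and the Bonk--Schramm embedding, but we need no results on separation or cutwidth profiles.

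\subsection{Plan of the paper}

We describe $H^{d+1}$ in \S\ref{sec:complex} and prove Theorem \ref{thm:main} in \S\ref{sec:random} and \S\ref{sec:lower}. Theorems \ref{thm:euc} and \ref{thm:reg} are proved in \S\ref{sec:euc} and \S\ref{sec:reg}, which are independent of each other.

\section{Simplicial complexes}\label{sec:complex}

Let $T$ be the $3$-regular tree with edges of length one. Fix a height function $h:T\to\R$ which is affine on edges and integral on vertices, such that each vertex of height $k$ has one neighbour of height $k-1$ and two of height $k+1$.

\begin{definition}[cf.\ {\cite[\S4]{BNW}}]\label{defn:horo}
The \textbf{horocyclic product} of $d+1$ copies of $T$ is
\[
 H^{d+1}=\{(x_0,\ldots,x_d)\in T^{d+1} : h(x_0)+\cdots+h(x_d)=0\}.
\]
\end{definition}

The cubes of $T^{d+1}$ cut $H^{d+1}$ into polytopes of the form $\{u\in[0,1]^m:\sum u_i=k\}$ with $k\in\Z$. Their vertices are the points of $H^{d+1}$ all of whose coordinates are vertices of $T$. Their edges move one coordinate up a step and another down a step. Call the resulting graph $\Gamma$; distances between vertices are measured in $\Gamma$.

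We triangulate the polytopes compatibly without adding vertices. For instance, order the vertices and, by induction on dimension, cone each polytope from its first vertex. The choice will not matter. This makes $H^{d+1}$ a $d$-dimensional simplicial complex of bounded degree, and its intersection with any product of simplicial subtrees of $T$ is a subcomplex.

\begin{remark}\label{rem:flag}
We compare this with the flag complex $F^{d+1}$ of $\Gamma$, which is the definition written in \cite{Hume}. The proofs below do not use this remark.

The height vectors of the vertices of a clique in $\Gamma$ differ pairwise by vectors $e_i-e_j$. Hence they have the form $\{a+e_i:i\in I\}$ or $\{a-e_i:i\in I\}$. Also, adjacent vertices agree in each coordinate where their heights agree. It follows that a clique with at least three vertices consists of neighbours, in distinct coordinate directions, of a single vertex $w$ of $T^{d+1}$. This $w$ is the coordinatewise majority of any three of them.

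For $q\leq2$ this shows that $F^{q+1}=H^{q+1}$. Our proof of Theorem \ref{thm:main} takes place in this subcomplex, so it applies to $F^{d+1}$ for all $d\geq q$.

For $q\geq3$ the theorem fails for $F^{d+1}$, which lacks the octahedra $\{u\in[0,1]^4:\sum u_i=2\}$. Indeed, $F^{d+1}$ is the union of $\Gamma$ and subcomplexes $F_w$ of bounded size which meet one another only inside $\Gamma$. Map each $F_w$ to the cone over its $1$-skeleton, fixing that $1$-skeleton. We obtain a map to a bounded degree $2$-complex, under which images and preimages of simplices meet boundedly many simplices. So $\sTO^q_{F^{d+1}}$ is bounded, by \cite[Proposition 3.11 and Theorem 1.1(iii)]{Hume}. The argument in \cite[\S6.2]{Hume} treats the missing cells as filled, so it too requires Definition \ref{defn:horo}. Theorem \ref{thm:reg} concerns only $\Gamma$ and is unaffected.
\end{remark}

\section{Topological overlap}

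\subsection{Random simplices}\label{sec:random}

We use two classical results.
\begin{itemize}
\item \textbf{Brouwer's theorem.} Every continuous map from a closed cube in $\R^q$ to itself has a fixed point.
\item \textbf{The Lov\'asz local lemma} \cite[Corollary 5.1.2]{AS}. Consider finitely many events, each of probability at most $p$ and each determined by some members of a family of independent random variables. Suppose each event shares a variable with at most $N$ of the events, itself included. If $epN\leq1$, then with positive probability none of the events occurs.
\end{itemize}

Write $\Delta=\{(t_0,\ldots,t_q)\in[0,1]^{q+1}:\sum t_i=1\}$ and $c_q=(e\,6^qq!)^{-1}$.

\begin{lemma}\label{lem:overlap}
Let $Z$ be a topological space and $\Omega$ a non-empty finite set. Let $\sigma_\omega:\Delta\to Z$, for $\omega=(\omega_0,\ldots,\omega_q)\in\Omega^{q+1}$, be continuous maps such that
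\begin{equation}\label{eq:compatible}
 \sigma_\omega(t)\text{ does not depend on }\omega_i\text{ when }t_i=0.
\end{equation}
For every continuous $f:Z\to\R^q$ there is a point $y\in\R^q$ such that, for uniformly random $\omega$,
\[
 \PP\big(\sigma_\omega(\Delta)\text{ meets }f^{-1}(y)\big)\geq c_q.
\]
\end{lemma}

\begin{proof}
Let $Q\subset\R^q$ be a closed cube containing the finitely many compact sets $K_\omega=f(\sigma_\omega(\Delta))$. Suppose that $\PP(y\in K_\omega)<c_q$ for every $y$.

\textbf{Step 1: subdividing $Q$.} Each $y$ has an open neighbourhood which misses every $K_\omega$ not containing $y$. By the Lebesgue number lemma, we can cut $Q$ into a grid of equal cubes, each of which meets $K_\omega$ with probability less than $c_q$. Take the barycentric subdivision of this grid. Its $q$-simplices have the form $\tau=[v_0,\ldots,v_q]$, where $v_i$ is the centre of an $i$-dimensional face of the grid. Each small cube contains $2^qq!$ of them, so each $\tau$ meets at most $3^q2^qq!=6^qq!$ of them.

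\textbf{Step 2: labelling the vertices.} Give the vertices $v$ independent uniform labels $\xi(v)\in\Omega$. Then $\xi(\tau)=(\xi(v_0),\ldots,\xi(v_q))$ is uniform in $\Omega^{q+1}$, so $\tau$ meets $K_{\xi(\tau)}$ with probability less than $c_q$. This event depends only on the labels of the vertices of $\tau$. By the local lemma, there is a labelling such that
\begin{equation}\label{eq:avoid}
 \tau\cap K_{\xi(\tau)}=\emptyset\quad\text{for every $q$-simplex }\tau.
\end{equation}

\textbf{Step 3: the fixed point.} Define $s:Q\to Z$ on each $\tau$ by
\[
 s(t_0v_0+\cdots+t_qv_q)=\sigma_{\xi(\tau)}(t).
\]
By \eqref{eq:compatible} these formulae agree on common faces, so $s$ is continuous. The map $f\circ s:Q\to Q$ sends each $\tau$ into $K_{\xi(\tau)}$. By \eqref{eq:avoid} it has no fixed point, contradicting Brouwer's theorem.
\end{proof}

\subsection{The lower bound for horocyclic products}\label{sec:lower}

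Given an integer $L\geq1$, choose vertices $o_0,\ldots,o_q$ of $T$ whose heights sum to $-L$. Let $T_i$ be the binary tree formed by the ascending rays from $o_i$, and identify its vertices with finite binary words. Set
\[
 Z_L=H^{q+1}\cap(T_0\times\cdots\times T_q).
\]
The vertex set $V_L$ of this subcomplex consists of the tuples of words $(w_0,\ldots,w_q)$ of total length $L$. Thus
\begin{equation}\label{eq:size}
 |V_L|=2^L\binom{L+q}{q}\leq2^L(L+1)^q.
\end{equation}

\begin{proposition}\label{prop:fibre}
For every continuous $f:Z_L\to\R^q$ there is a point $y$ such that at least $c_q2^L$ vertices belong to simplices of $Z_L$ which meet $f^{-1}(y)$.
\end{proposition}

\begin{proof}
Let $\Omega=\{0,1\}^L$. Given $\omega\in\Omega^{q+1}$, view $\omega_i$ as the geodesic $[0,L]\to T_i$ from $o_i$ to the word $\omega_i$, and define $\sigma_\omega:\Delta\to Z_L$ by
\[
 \sigma_\omega(t)=\big(\omega_0(Lt_0),\ldots,\omega_q(Lt_q)\big).
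\]
Condition \eqref{eq:compatible} holds because $\omega_i(0)=o_i$. The image $\sigma_\omega(\Delta)$ is the intersection of $H^{q+1}$ with the product of these geodesics, so it is a subcomplex. It contains the vertex $(w_0,\ldots,w_q)\in V_L$ exactly when each $w_i$ is a prefix of $\omega_i$. This has probability $\prod_i2^{-|w_i|}=2^{-L}$.

Take $y$ from Lemma \ref{lem:overlap}, and let $A$ be the set of vertices of simplices meeting $f^{-1}(y)$. Any subcomplex which meets $f^{-1}(y)$ contains a vertex of $A$. Hence $c_q\leq|A|2^{-L}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fixing the last $d-q$ coordinates at a vertex of height $0$ makes $H^{q+1}$ a subcomplex of $H^{d+1}$. Given $r\geq2^{q+1}$, let $L$ be the largest integer with $2^L(L+1)^q\leq r$. Then $1\leq L\leq\log_2r$ and $r<2^{L+1}(L+2)^q$. Each simplex of $Z_L$ has at most $q+1$ vertices, so \eqref{eq:size} and Proposition \ref{prop:fibre} give
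\[
 \sTO^q_{H^{d+1}}(r)\geq\frac{c_q2^L}{q+1}\geq\frac{c_q}{2(q+1)}\cdot\frac{r}{(2+\log_2r)^q}.\qedhere
\]
\end{proof}

\subsection{Sharpness}

The next result is not needed elsewhere, but its method reappears in \S\ref{sec:eucupper}.

\begin{proposition}\label{prop:sharp}
For $1\leq q\leq d$ we have $\sTO^q_{H^{d+1}}(r)\lesssim r/\ln(1+r)^q$.
\end{proposition}

\begin{proof}
Let $Z$ be a subcomplex with at most $r$ vertices, where $r\geq2$, and put $R=\lceil\log_2(r)/(2d+2)\rceil$. For $s\in\Z/R\Z$, let $W_s$ be the set of vertices $x$ with $h(x_j)\equiv s$ for some $j$. Deleting $W_s$ from the $1$-skeleton of $Z$ leaves components with at most $2^{(d+1)R}=O(\sqrt r)$ vertices, since each coordinate is confined to a binary tree of depth less than $R$. Choose $f_s:Z\to\R$, affine on simplices, taking distinct constant values on these components.

Let $f=(f_{s_1},\ldots,f_{s_q})$, with the $s_i$ independent and uniform. The expected number of simplices meeting every $W_{s_i}$ is $O(r/R^q)$. Fix a choice achieving this bound. Any other simplex meeting $f^{-1}(y)$ has, for some $i$, all its vertices in the one component on which $f_{s_i}=y_i$. So each fibre meets $O(r/R^q+\sqrt r)$ simplices.
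\end{proof}

\section{Euclidean spaces}\label{sec:euc}

Here we prove Theorem \ref{thm:euc}. The inclusion $\R^n\subseteq\R^q$ settles the case $q\geq n$, so assume $q<n$. Implied constants depend only on $n$. In both halves of the proof we use that, for $R\geq1$, a set of diameter $O(R)$ in a $k$-dimensional affine subspace is covered by $O(R^k)$ unit balls.

\subsection{Lower bound}

For an integer $R\geq1$, take
\[
 Z=[0,R]^n,\qquad\Omega=\{1,\ldots,R\}^n,\qquad\sigma_\omega(t)=t_0\omega_0+\cdots+t_q\omega_q.
\]
Fix $z\in\R^n$ and suppose that $|\sigma_\omega(t)-z|\leq1$ for some $t$. Choose $i$ with $t_i\geq1/(q+1)$. Then $\omega_i$ is within distance $q+1$ of
\[
 t_i^{-1}\Big(z-\sum_{j\neq i}t_j\omega_j\Big),
\]
which lies in the affine span of $z$ and the $\omega_j$ with $j\neq i$. This span has dimension at most $q$ and does not depend on $\omega_i$. Only $O(R^q)$ points of $\Omega$ are within distance $q+1$ of it. Summing over $i$, we see that $\sigma_\omega(\Delta)$ meets any given unit ball with probability $O(R^{q-n})$.

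By Lemma \ref{lem:overlap}, every continuous $f:Z\to\R^q$ therefore has a fibre with $\Cov(f^{-1}(y))\geq cR^{n-q}$, where $c=c(n)>0$. As $\Cov(Z)=O(R^n)$, this gives $\TO^q_{\R^n}(r)\gtrsim r^{1-q/n}$.\qed

\subsection{Upper bound}\label{sec:eucupper}

Let $\Cov(Z)\leq r$ and put $R=\lceil r^{1/n}\rceil+1$. Then $Z$ meets $O(R^n)$ of the unit cubes $a+[0,1)^n$ with $a\in\Z^n$.

\textbf{Step 1: choosing walls.} For $s\in\{0,\ldots,R-1\}$, let
\[
 W_s=\{x\in\R^n:\lfloor x_j\rfloor\equiv s\pmod R\text{ for some }j\}.
\]
This is a union of unit cubes, and each unit cube lies in $W_s$ for at most $n$ values of $s$. For independent uniform $s_1,\ldots,s_q$, a given unit cube lies in $W=\bigcap_iW_{s_i}$ with probability at most $(n/R)^q$. We may therefore fix the $s_i$ so that $\Cov(Z\cap W)=O(R^{n-q})$.

\textbf{Step 2: defining the map.} Let $\chi:\R\to\R$ be the continuous staircase function given by $\chi(kR+u)=k+\min(u,1)$ for $k\in\Z$ and $0\leq u\leq R$. Choose rationally independent reals $\lambda_1,\ldots,\lambda_n$, and for $1\leq i\leq q$ put
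\[
 g_i(x)=\sum_{j=1}^n\lambda_j\chi(x_j-s_i),\qquad f_i(x)=g_i(x)+\varepsilon x_i.
\]
The complement of $W_{s_i}$ is a disjoint union of cubes of side $R-1$, on which $g_i$ takes distinct constant values. As $Z$ is bounded, the following holds for all small $\varepsilon>0$:
\begin{enumerate}
\item[(a)] each level set of $f_i$ meets $Z\setminus W_{s_i}$ inside a single cube of side $R-1$.
\end{enumerate}
The hyperplanes $x_j\in\{s_i,s_i+1\}+R\Z$, for all $i$ and $j$, cut $\R^n$ into boxes with sides at most $R$ on which $f=(f_1,\ldots,f_q)$ is affine. On each box, $\det(\partial f_i/\partial x_j)_{i,j\leq q}$ is a monic polynomial in $\varepsilon$. By avoiding finitely many values of $\varepsilon$, we also ensure that
\begin{enumerate}
\item[(b)] $f$ has rank $q$ on every box meeting $Z$.
\end{enumerate}

\textbf{Step 3: covering a fibre.} By (a), a fibre of $f|_Z$ lies in the union of $Z\cap W$ and $q$ cubes of side $R-1$. These cubes meet $O(1)$ boxes. By (b), the part of the fibre in each box lies in an affine subspace of dimension $n-q$. Hence the fibre is covered by $O(R^{n-q})=O(r^{1-q/n})$ unit balls.\qed

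\section{Obstructing regular maps}\label{sec:reg}

We deduce Theorem \ref{thm:reg} from Proposition \ref{prop:fibre} with $q=d$. The set $V_L$ has diameter $O(L)$, so flats and doubling factors contribute only powers of $L$, which are negligible against $2^L$. We use two standard facts about the targets.
\begin{itemize}
\item \textbf{Iwasawa decomposition} \cite[Chapter VI, \S5]{Hel}. If $X=G/K$ is a symmetric space of non-compact type, of rank $k$ and corank $c$, then $(n,a)\mapsto naK$ is a diffeomorphism $N\times A\to X$, and $N$ is diffeomorphic to $\R^c$. Projection to $N$ gives a continuous map $X\to\R^c$ whose fibres are flats, that is, isometrically embedded copies of $\R^k$.
\item \textbf{The Bonk--Schramm theorem} \cite[Theorem 1.1]{BS}. A hyperbolic geodesic space of bounded geometry embeds quasi-isometrically in $\HH^n$ for some $n\geq2$.
\end{itemize}

The factor $\HH^n$ is handled by slicing it with vertical hyperplanes in a random direction.

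\begin{lemma}\label{lem:hyp}
Fix $n\geq2$ and $\rho>0$. For every non-empty finite $1$-separated set $P\subset\HH^n$, there is a continuous $g:\HH^n\to\R$ such that the number of points of $P$ within distance $\rho$ of any one fibre is
\[
 O\big((1+\diam P)^{1/2}\,|P|^{1-1/(2n)}\big).
\]
The implied constant depends only on $n$ and $\rho$.
\end{lemma}

\begin{proof}
Write points of the half-space model as $p=(u_p,t_p)\in\R^{n-1}\times(0,\infty)$. Set $g(p)=\langle u_p,\theta\rangle$, with $\theta$ uniform in $[0,1]^{n-1}$. The $\rho$-ball about $p$ projects to the Euclidean ball of radius $t_p\sinh\rho$ about $u_p$. So on this ball $|g-g(p)|\leq\kappa t_p$, where $\kappa=\sqrt n\sinh\rho$.

Call $(p,p')\in P^2$ a \textbf{collision} if $|g(p)-g(p')|\leq2\kappa t_p$. If $m$ points lie within distance $\rho$ of one fibre, then each pair of them with $t_p\geq t_{p'}$ is a collision. In that case there are at least $m^2/2$ collisions. It therefore suffices to show that the expected number of collisions is $O((1+\diam P)|P|^{2-1/n})$. Put $R=|P|^{1/n}$.

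A pair with $\|u_p-u_{p'}\|_\infty\geq Rt_p$ is a collision with probability at most $4\kappa/R$. To see this, vary only a coordinate of $\theta$ at which the norm is attained. These pairs contribute $O(|P|^{2-1/n})$.

We count all the remaining pairs. For fixed $p'$ and $j\in\Z$, the points $p$ with $\|u_p-u_{p'}\|_\infty<Rt_p$ and $2^j\leq t_p<2^{j+1}$ lie in an isometric copy of $[-2R,2R]^{n-1}\times[1,2]\subset\HH^n$. This contains $O(R^{n-1})$ points of $P$. Since $\ln t_p$ is a $1$-Lipschitz function of $p$, only $O(1+\diam P)$ values of $j$ occur. So there are $O((1+\diam P)|P|R^{n-1})$ such pairs, and $|P|R^{n-1}=|P|^{2-1/n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
Suppose there is a regular map $\phi$. In case (ii), composing with the Bonk--Schramm embedding preserves regularity, so we may take $Y=\HH^n$. In both cases the target is now $M\times D$, where $M$ is a complete simply connected manifold of non-positive curvature. We give $M\times D$ the maximum metric. Implied constants are independent of $L\geq2$.

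\textbf{Step 1: many vertices lie near one fibre.} Extend the first component of $\phi$ to a continuous map $\psi:H^{d+1}\to M$, one skeleton at a time. To do so, send the barycentre of a simplex to the image of one of its vertices, and send radial segments to geodesics. Balls in $M$ are convex and $\phi$ is Lipschitz. Hence there is $\rho>0$ such that the image of each simplex lies within distance $\rho$ of the image of each of its vertices.

For any continuous $g:M\to\R^d$, Proposition \ref{prop:fibre} applied to $g\circ\psi|_{Z_L}$ gives $y\in\R^d$ and $A\subseteq V_L$ with
\begin{equation}\label{eq:many}
 |A|\geq c_d2^L,\qquad\operatorname{dist}\big(\psi(v),g^{-1}(y)\big)\leq\rho\quad\text{for all }v\in A.
\end{equation}
From any vertex of $V_L$ we can move all the length into the word $w_0$ in at most $L$ steps. We can then reach $(\emptyset,0^L,\emptyset,\ldots,\emptyset)$ in $L$ more. Therefore $\diam\phi(V_L)=O(L)$.

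\textbf{Step 2: case (i).} Let $g:X\to\R^c\subseteq\R^d$ be the Iwasawa projection, or a constant map if $X$ is a point. By \eqref{eq:many}, $\phi(A)$ lies within distance $\rho$ of $g^{-1}(y)\times D$. This is an isometric copy of the fixed doubling space $\R^k\times D$. As $\phi(A)$ has diameter $O(L)$, it is covered by $L^{O(1)}$ balls of radius $\rho+1$. Regularity gives $|A|\leq L^{O(1)}$, which contradicts \eqref{eq:many} for large $L$.

\textbf{Step 3: case (ii).} Let $P$ be a maximal $1$-separated subset of the projection of $\phi(V_L)$ to $\HH^n$. Then $|P|\leq2^L(L+1)^d$ and $\diam P=O(L)$. Let $g_1:\HH^n\to\R$ be given by Lemma \ref{lem:hyp} with radius $\rho+1$. Let $g_2:(\HH^2)^{d-1}\to\R^{d-1}$ record the horizontal coordinate in each half-plane, so that its fibres are flats. Take $g=g_1\times g_2$ in \eqref{eq:many}.

The projection of $\phi(A)$ to $\HH^n$ is covered by the unit balls about those points of $P$ which lie within distance $\rho+1$ of a single fibre of $g_1$. There are at most $L^{O(1)}2^{(1-1/(2n))L}$ such points. As in Step 2, the projection of $\phi(A)$ to $(\HH^2)^{d-1}\times D$ is covered by $L^{O(1)}$ balls of radius $\rho+1$. Taking products of these balls and using regularity, we get
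\[
 |A|\leq L^{O(1)}2^{(1-1/(2n))L}.
\]
For large $L$ this again contradicts \eqref{eq:many}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} N. Alon and J. H. Spencer. \emph{The probabilistic method}. Fourth edition, Wiley, 2016.

\bibitem{BNW} L. Bartholdi, M. Neuhauser and W. Woess. Horocyclic products of trees. \emph{J. Eur. Math. Soc.} 10:771--816, 2008.

\bibitem{BST} I. Benjamini, O. Schramm and \'A. Tim\'ar. On the separation profile of infinite graphs. \emph{Groups Geom. Dyn.} 6:639--658, 2012.

\bibitem{BS} M. Bonk and O. Schramm. Embeddings of Gromov hyperbolic spaces. \emph{Geom. Funct. Anal.} 10:266--306, 2000.

\bibitem{DKW} D. Dotterrer, T. Kaufman and U. Wagner. On expansion and topological overlap. \emph{Geom. Dedicata} 195:307--317, 2018.

\bibitem{EK} S. Evra and T. Kaufman. Bounded degree cosystolic expanders of every dimension. In \emph{Proceedings of STOC 2016}, 36--48.

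\bibitem{Gro10} M. Gromov. Singularities, expanders and topology of maps. Part 2: From combinatorics to topology via algebraic isoperimetry. \emph{Geom. Funct. Anal.} 20:416--526, 2010.

\bibitem{GG} M. Gromov and L. Guth. Generalizations of the Kolmogorov--Barzdin embedding estimates. \emph{Duke Math. J.} 161:2549--2603, 2012.

\bibitem{Guth} L. Guth. The width-volume inequality. \emph{Geom. Funct. Anal.} 17:1139--1179, 2007.

\bibitem{Hel} S. Helgason. \emph{Differential geometry, Lie groups, and symmetric spaces}. Academic Press, 1978.

\bibitem{Hume} D. Hume. Topological expanders, coarse geometry and thick embeddings of complexes. arXiv:2411.13294, 2024.

\bibitem{HMT} D. Hume, J. M. Mackay and R. Tessera. Poincar\'e profiles of Lie groups and a coarse geometric dichotomy. \emph{Geom. Funct. Anal.} 32:1063--1133, 2022.

\bibitem{HOST} Q. Huo, K. Ouyang, R. Shi and M. Tsukamoto. Waist inequality and a Hurewicz-type theorem for mean dimension. arXiv:2611.22390, 2026.

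\bibitem{Kar} R. Karasev. A simpler proof of the Boros--F\"uredi--B\'ar\'any--Pach--Gromov theorem. \emph{Discrete Comput. Geom.} 47:492--495, 2012.

\bibitem{NS} R. Nenadov and J. Schillewaert. Thick embeddings in polynomial growth groups and symmetric spaces. arXiv:2612.10189, 2026.

\bibitem{Wolf} J. A. Wolf. \emph{Spaces of constant curvature}. Sixth edition, AMS Chelsea, 2011.

\bibitem{Tv} \emph{Asymptotically sharp bounds for the number of Tverberg partitions}. Preprint, arXiv:2612.22686, 2026.

\end{thebibliography}

\end{document}
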